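# Bicovariant Calculi on Inhomogeneous Quantum Groups from their Defining Relations

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of Aschieri's theorem that the twisted inhomogeneous orthogonal group $ISO_{q,r=1}(N)$ has a bicovariant differential calculus of classical dimension. The calculus is obtained by differentiating the defining relations. One index computation gives its dimension, and a universal property gives both coactions. We then show that its tangent vectors are those of the original statement. The proof holds for all values of the parameters $q$ and includes the symplectic series and the dilatation-free $q$-Poincaré group. With small changes it also gives the calculi on $IGL_{q,r}(N)$.

## Introduction

The Lie algebra of the orthogonal group is found by differentiating $T^tT=1$: the matrix $T^{-1}dT$ must be antisymmetric, and there is no other condition. Bicovariance of the space of 1-forms is then a formal consequence of its universal property, see [15].

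On a quantum group a bicovariant calculus [14] often has too many 1-forms. The central result of Aschieri's thesis [1, Theorem 4.7.1], see also [2] and the earlier work [4], is that the classical dimension is attained on $ISO_{q,r=1}(N)$. The proof given there starts from Jurčo's calculus [7] on $SO_{q,r}(N+2)$. It follows the bimodule and the coactions through the limit $r\to1$, where the dimension drops. It then projects to the inhomogeneous group by means of its enveloping algebra, and finally removes the dilatation generator.

The shortest other route known to us is twisting, as indicated for the homogeneous groups in [5]. It has three ingredients: the classical calculus, an isomorphism of the $q$-group with a cocycle twist of a commutative Hopf algebra, and the theorem of Majid and Oeckl [8] that calculi can be transported along a twist. We show that the computation behind the first ingredient, done directly on the $q$-group, is already a complete proof. The construction needs no cocycle, no linear basis of the algebra, no classification of bicovariant bimodules and no previously known calculus.

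The commutation rule (2.1) on which it rests is the standard one for $GL_q(N)$ [9, 13]. Connes and Dubois-Violette [5] define forms on $\theta$-deformed linear and orthogonal groups by rules of the same kind, and this is the closest earlier use of the idea. Another construction on inhomogeneous groups, by biproducts, is given in [3]. Our contribution is the observation that (2.1) and the classical argument suffice for the theorem of [1].

In Section 1 we fix notations and state the theorem. Section 2 contains the whole construction, including bicovariance and dimension. In Section 3 we identify the tangent vectors with those of [1]; a limit appears there only because these are defined as limits. Section 4, which is not needed for the main theorem, treats $IGL_{q,r}(N)$. The $r\neq1$ calculi on the orthogonal plane [1, Chapter 5] are separate results and are not considered.

## 1. The quantum groups $ISO_{q,r=1}(N)$ and $ISp_{q,r=1}(N)$

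Capital indices run over $\circ<1<\dots<N<\bullet$, and lower case indices over $1,\dots,N$. A prime reverses the order: $\circ'=\bullet$, $a'=N+1-a$. Sums over indices are always written, and $\Delta h=h_{(1)}\otimes h_{(2)}$. In the orthogonal case $\epsilon_A=1$. In the symplectic case $N$ is even, and $\epsilon_A$ is $+1$ on the first half of the indices and $-1$ on the second. The parameters are arbitrary nonzero complex numbers with
$$q_{AA}=1,\qquad q_{BA}=q_{A'B}=q_{AB'}=q_{AB}^{-1}.$$
Put $\hat R^{AB}{}_{CD}=q_{AB}\,\delta^A_D\delta^B_C$, so that $\hat R^2=1$. For any matrix $S$ put
$$\tilde S^A{}_B=\epsilon_A\epsilon_B\,S^{B'}{}_{A'},$$
and call $S$ *triangular* if $S^a{}_\circ=S^\bullet{}_b=S^\bullet{}_\circ=0$.

The algebra $\mathcal A=ISO_{q,r=1}(N)$, or $ISp_{q,r=1}(N)$, has generators $T^A{}_B$ and relations
$$\hat R\,T_1T_2=T_1T_2\,\hat R,\qquad \tilde TT=T\tilde T=1,\qquad T\text{ is triangular}.\tag{1.1}$$
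The first relation reads $T^A{}_BT^C{}_D=(q_{AC}/q_{BD})\,T^C{}_DT^A{}_B$. The first two define the homogeneous $q$-group [6, 11, 12], with $\Delta T=T\otimes T$, $\varepsilon(T)=1$ and $\kappa(T)=\tilde T$. The third generates a Hopf ideal, because triangularity is preserved by products and by $S\mapsto\tilde S$.

The dilatation $v=T^\bullet{}_\bullet$ is group-like. If all $q_{a\bullet}=1$ one may add the relation $v=1$, and what follows applies to this dilatation-free group as well.

A *first order calculus* is a derivation $d:\mathcal A\to\Gamma$ into a bimodule such that $\Gamma=\mathcal A\,d\mathcal A$. It is *bicovariant* if there are well defined linear maps
$$\Delta_L(h\,dk)=\Delta(h)\,(\mathrm{id}\otimes d)\Delta(k),\qquad \Delta_R(h\,dk)=\Delta(h)\,(d\otimes \mathrm{id})\Delta(k).\tag{1.2}$$
Given a basis $\omega^\alpha$ of left-invariant forms, its *tangent vectors* are the functionals $\chi_\alpha$ such that $dh=\sum_\alpha h_{(1)}\chi_\alpha(h_{(2)})\,\omega^\alpha$.

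A space $\mathfrak g$ of functionals is a *quantum Lie algebra* if it obeys a deformed Leibniz rule $\Delta\chi_\alpha=\sum_\beta\chi_\beta\otimes f^\beta{}_\alpha+\varepsilon\otimes\chi_\alpha$ and is closed under the bracket $[\chi,\psi]=\kappa(\psi_{(1)})\chi\psi_{(2)}$.

**The functionals $\chi^A{}_B$**

Let $R=R(r)$ be the $R$-matrix of $SO_{q,r}(N+2)$ or $Sp_{q,r}(N+2)$, with parameters tending to the $q_{AB}$ as $r\to1$. Put $\lambda=r-r^{-1}$ and $\hat R(r)^{AB}{}_{CD}=R^{BA}{}_{CD}$. Two standard properties [6, 11, 12] will be used, in Section 3 only.

- **(R1)** The diagonal entries $R^{AB}{}_{AB}$ tend to $q_{AB}^{-1}$. The other entries $R^{AB}{}_{CD}$ are $O(\lambda)$, and vanish unless $A>C$ and $B<D$.
- **(R2)** $\hat R(r)-\hat R(r)^{-1}=\lambda(1-K)$, where $K^{AB}{}_{CD}\to\epsilon_B\epsilon_C\,\delta_{AB'}\delta_{CD'}$.

Let $L^\pm$ be the matrix representations of the homogeneous group given by $L^+_1(T_2)=R_{21}$ and $L^-_1(T_2)=R_{12}^{-1}$. They take values in upper and lower triangular matrices respectively. Using the convolution product, set
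$$f^{AH}_{GB}=(L^{+A}{}_G\circ\kappa)\,L^{-H}{}_B,\qquad 
\chi^A{}_B(r)=\frac1\lambda\Big(\sum_Cf^{AC}_{CB}-\delta^A_B\,\varepsilon\Big).\tag{1.3}$$
Define $\chi^A{}_B=\lim_{r\to1}\chi^A{}_B(r)$, the limit being taken on each word in the generators.

Let $J$ be the set of the pairs $(a,b)$ with $a'<b$ and the pairs $(\bullet,b)$. In the symplectic case we also include $(a,a')$ and $(\bullet,\circ)$.

**Theorem 1.1** *The $\chi^A{}_B$ with $(A,B)\in J$ are well defined and linearly independent functionals on $\mathcal A$. They span a quantum Lie algebra $\mathfrak g$, and they are the tangent vectors of a bicovariant calculus on $\mathcal A$. On $ISO_{q,r=1}(N)$ this calculus has the classical dimension $N(N+1)/2$.*

The orthogonal case is [1, Theorem 4.7.1].

## 2. Differential calculus from the defining relations

Let $\mathfrak m$ be the space of complex matrices $X$ satisfying
$$X\text{ is triangular},\qquad X^\bullet{}_\bullet=0,\qquad X^A{}_B=-\epsilon_A\epsilon_B\,q_{AB}\,X^{B'}{}_{A'}.\tag{$\mathfrak m$}$$
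The last condition only pairs each entry with its mirror image. In terms of matrix units, a basis is therefore
$$X^{(AB)}=\epsilon_A\epsilon_B\,e_{A'B'}-q_{BA}\,e_{BA},\qquad (A,B)\in J.$$
In the orthogonal case $\dim\mathfrak m=N(N-1)/2+N$.

Let $M$ be any $\mathcal A$-bimodule. We call a derivation $D:\mathcal A\to M$ *admissible* if $Dv=0$ and the matrix $W=DT$ satisfies
$$T_1W_2=\hat R\,W_1T_2\,\hat R,\qquad\text{i.e.}\qquad T^A{}_BW^C{}_D=\frac{q_{AC}}{q_{BD}}\,W^C{}_DT^A{}_B.\tag{2.1}$$

**Lemma 2.1** *Let $\theta$ be a matrix with entries in $M$. An admissible derivation with $DT=T\theta$ exists if and only if $\theta$ satisfies the equations $(\mathfrak m)$ and*
$$\theta_1T_2=T_2\,\hat R^{-1}\theta_2\hat R^{-1},\qquad\text{i.e.}\qquad \theta^A{}_B\,T^C{}_D=\frac{q_{AD}}{q_{BD}}\,T^C{}_D\,\theta^A{}_B.\tag{2.2}$$

*Proof.* Put $W=T\theta$. By (1.1), condition (2.1) reads $T_1\theta_1T_2=T_1T_2\hat R^{-1}\theta_2\hat R^{-1}$. Since $T$ is invertible, this is (2.2). Assume that it holds.

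Derivations $D$ correspond to algebra maps $h\mapsto h+Dh$ into $\mathcal A\oplus M$, where $M\cdot M=0$. So we must determine when $T+W$ satisfies (1.1) and $W^\bullet{}_\bullet=0$.

i) The $M$-component of $(T+W)_1(T+W)_2$ is $Z+\hat RZ\hat R$, with $Z=W_1T_2$. It commutes with $\hat R$ because $\hat R^2=1$. The first relation thus imposes no condition.

ii) Both $T$ and $T^{-1}$ are triangular, so $W$ is triangular if and only if $\theta$ is. In that case $W^\bullet{}_\bullet=v\,\theta^\bullet{}_\bullet$, with $v$ invertible.

iii) The matrix $T+W$ is invertible, so the two remaining relations are equivalent to $(\tilde T+\tilde W)(T+W)=1$. This says $\theta+\tilde WT=0$. By (2.1) we have $W^{C'}{}_{A'}T^C{}_B=q_{AB}\,T^C{}_BW^{C'}{}_{A'}$, whence
$$(\tilde WT)^A{}_B=q_{AB}\sum_C\epsilon_A\epsilon_C\,T^C{}_BW^{C'}{}_{A'}=\epsilon_A\epsilon_B\,q_{AB}\,(\tilde TW)^{B'}{}_{A'}=\epsilon_A\epsilon_B\,q_{AB}\,\theta^{B'}{}_{A'}.$$
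We obtain exactly the last equation of $(\mathfrak m)$. $\square$

**The space of 1-forms**

From now on $\theta^A{}_B\in\mathfrak m^*$ is the linear function $X\mapsto X^A{}_B$, and $\Gamma=\mathcal A\otimes\mathfrak m^*$ is the free left module on $\mathfrak m^*$.

A rescaling $T^C{}_D\mapsto t_D\,T^C{}_D$ with $t_Dt_{D'}=1$ preserves (1.1). Let $\sigma_{AB}$ be the automorphism with $t_D=q_{AD}/q_{BD}$; it fixes $v$ when all $q_{a\bullet}=1$. Since $\sigma_{AB}=\sigma_{B'A'}$, the rule
$$\theta^A{}_B\,h=\sigma_{AB}(h)\,\theta^A{}_B\tag{2.3}$$
respects the equations $(\mathfrak m)$ and makes $\Gamma$ a bimodule in which (2.2) holds. Lemma 2.1 now gives an admissible derivation
$$d:\mathcal A\to\Gamma,\qquad dT=T\theta.$$
As $\theta=T^{-1}dT$, this is a first order calculus, and its dimension is $\dim\mathfrak m$.

**Proposition 2.2** *The calculus $(\Gamma,d)$ is bicovariant.*

*Proof.* We first show that every admissible $D:\mathcal A\to M$ has the form $\varphi\circ d$ for a bimodule map $\varphi:\Gamma\to M$. By Lemma 2.1 the matrix $T^{-1}DT$ satisfies $(\mathfrak m)$, so $\varphi(\theta)=T^{-1}DT$ defines a map of left modules. Both $\theta$ and $T^{-1}DT$ satisfy (2.2), so $\varphi$ commutes with right multiplication by the generators. The derivations $\varphi\circ d$ and $D$ agree on $T$, hence everywhere.

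Now regard $\mathcal A\otimes\Gamma$ and $\Gamma\otimes\mathcal A$ as bimodules through $\Delta$. The derivations $(\mathrm{id}\otimes d)\Delta$ and $(d\otimes\mathrm{id})\Delta$ annihilate $v$, and send $T$ to the matrix products $T\otimes dT$ and $dT\otimes T$. They satisfy (2.1), because $\hat R$ commutes with $T_1T_2$:
$$\hat R\,(T_1T_2\otimes dT_1\,T_2)\,\hat R=T_1T_2\otimes \hat R\,dT_1\,T_2\hat R=T_1T_2\otimes T_1\,dT_2,$$
$$\hat R\,(dT_1\,T_2\otimes T_1T_2)\,\hat R=\hat R\,dT_1\,T_2\hat R\otimes T_1T_2=T_1\,dT_2\otimes T_1T_2.$$
They therefore factor through $d$, and the two resulting bimodule maps are the maps (1.2). $\square$

## 3. The $q$-Lie algebra

For $X\in\mathfrak m$ put $\chi_X(h)=(\varepsilon\otimes X)(dh)$. Then $\chi_X(T)=X$, so $X\mapsto\chi_X$ is injective. For $\alpha=(A,B)\in J$ write $\chi_\alpha=\chi_{X^{(AB)}}$, and let $\omega^\alpha$ be the dual basis of $\mathfrak m^*$.

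**Proposition 3.1** *The $\chi_\alpha$ are the tangent vectors of $(\Gamma,d)$ and span a quantum Lie algebra.*

*Proof.* The argument is that of [14]. The form $\omega^\alpha$ is a multiple of $\theta^B{}_A$, so (2.3) and the Leibniz rule give
$$\chi_\alpha(hk)=\chi_\alpha(h)\,f_\alpha(k)+\varepsilon(h)\,\chi_\alpha(k),\qquad f_\alpha=\varepsilon\circ\sigma_{BA}.\tag{3.1}$$
From $\theta=\kappa(T)\,dT$ and (1.2) we get
$$\Delta_L\theta^A{}_B=1\otimes\theta^A{}_B,\qquad \Delta_R\theta^A{}_B=\sum_{C,D}\theta^C{}_D\otimes\kappa(T^A{}_C)T^D{}_B.\tag{3.2}$$
Thus the $\omega^\alpha$ are left-invariant, and $\Delta_R\omega^\beta=\sum_\alpha\omega^\alpha\otimes M_\alpha{}^\beta$ for some $M_\alpha{}^\beta\in\mathcal A$.

Applying $\varepsilon$ to the middle factor of $\Delta_L(dh)=h_{(1)}\otimes dh_{(2)}$, an identity in $\mathcal A\otimes\mathcal A\otimes\mathfrak m^*$, yields $dh=\sum_\alpha h_{(1)}\chi_\alpha(h_{(2)})\,\omega^\alpha$. This is the first claim.

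It follows that $\kappa(h_{(1)})\,dh_{(2)}=\sum_\alpha\chi_\alpha(h)\,\omega^\alpha$. Applying $\Delta_R$ gives
$$\chi_\alpha(h_{(2)})\,\kappa(h_{(1)})h_{(3)}=\sum_\beta\chi_\beta(h)\,M_\alpha{}^\beta.$$
Evaluating $\chi_\gamma$ on both sides, we find $[\chi_\alpha,\chi_\gamma]=\sum_\beta\chi_\gamma(M_\alpha{}^\beta)\,\chi_\beta$. $\square$

**Proposition 3.2** *For $\alpha=(A,B)\in J$, the limit $\chi^A{}_B$ exists and equals $\chi_\alpha$.*

*Proof.* Since $L^\pm$ are representations,
$$f^{AH}_{GB}(hk)=\sum_{E,F}f^{EH}_{GF}(h)\,f^{AF}_{EB}(k).$$
Inserting this in (1.3) gives, for the functionals at $r\ne1$,
$$\chi^A{}_B(hk)=\sum_{G,H}\chi^G{}_H(h)\,f^{AH}_{GB}(k)+\varepsilon(h)\,\chi^A{}_B(k).\tag{3.3}$$
On the generators, (1.3) gives
$$\chi^A{}_B(T^E{}_G)=Y^{EA}{}_{GB},\qquad Y=\lambda^{-1}\big(\hat R(r)^{-2}-1\big).\tag{3.4}$$

By (R2), $Y=\hat R(r)^{-1}(K-1)$. Hence, for all $A$ and $B$,
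$$Y^{EA}{}_{GB}\longrightarrow\epsilon_A\epsilon_B\,\delta^E_{A'}\delta^{B'}_G-q_{BA}\,\delta^E_B\delta^A_G,$$
which for $(A,B)\in J$ is the matrix $X^{(AB)}$. By (R1), $f^{AH}_{GB}\to\delta^A_G\,\delta^H_B\;\varepsilon\circ\sigma_{BA}$ on the generators, and then on all words by multiplicativity.

Induction on the length of a word, using (3.3), shows that all the limits exist and that (3.3) becomes (3.1). Thus $\chi^A{}_B$ and $\chi_\alpha$ vanish on $1$, agree on the generators and obey the same recursion. They agree on every word. $\square$

This completes the proof of Theorem 1.1.

**Note 3.1** In [1] the sum defining $\chi^a{}_b$ runs over lower case $C$ only, and that defining $\chi^\bullet{}_b$ over $C=\bullet$ only. The limits are the same. Indeed, by (R1) the omitted terms vanish, except for $f^{a\bullet}_{\bullet b}$. This is a product of two off-diagonal entries, hence $O(\lambda^2)$ on every word. The forms of [1] are $\Omega_a{}^b=-q_{ab}\,\theta^b{}_a$ and $V^b=-q_{\bullet b}\,\theta^b{}_\bullet$, and (2.3) gives their commutations with the generators.

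**Note 3.2** Suppose that $v=1$ is not imposed. If we omit the conditions $Dv=0$ and $X^\bullet{}_\bullet=0$, and add $(\bullet,\bullet)$ to $J$, the same proof gives the calculus with the dilatation generator $\chi^\bullet{}_\bullet$.

**Note 3.3** In the symplectic case $\dim\mathfrak m=\dim ISp(N)+1$, the extra form being $\theta^\circ{}_\bullet$. Let $\mathcal A_0$ be the Hopf subalgebra generated by $T^a{}_b$, $x^a=T^a{}_\bullet$ and $v^{\pm1}$. We have
$$dT^a{}_b=\sum_cT^a{}_c\,\theta^c{}_b,\qquad dx^a=\sum_cT^a{}_c\,\theta^c{}_\bullet.$$
The block $(T^a{}_c)$ is invertible over $\mathcal A_0$, and the $\sigma_{AB}$ preserve $\mathcal A_0$. So $\mathcal A_0\,d\mathcal A_0$ is the free $\mathcal A_0$-module on the span of the $\theta^a{}_b$ and $\theta^a{}_\bullet$. The maps (1.2) restrict to it. This is a bicovariant calculus of the classical dimension $N(N+1)/2+N$, cf. [1, Note 4.7.3].

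**Conjugation**

The real forms used in [1] are $(T^A{}_B)^*=T^{\pi A}{}_{\pi B}$, with $\overline{q_{AB}}=q_{\pi B,\pi A}$. Here $\pi$ is the identity or, in the orthogonal case with $N=2n$, the exchange of $n$ and $n+1$.

Let $\overline\Gamma$ be the conjugate bimodule, $h\,\bar\rho\,k=\overline{k^*\rho h^*}$. Conjugating (2.1) shows that the derivation $h\mapsto\overline{d(h^*)}$ is admissible. It therefore factors through $d$, which means that $(h\,dk)^*=d(k^*)\,h^*$ is well defined.

For $N=4$, $\pi=(2\,3)$, $q_{a\bullet}=1$, $v=1$ and $q_{12}$ real, we obtain the ten-dimensional real calculus on the dilatation-free Poincaré group $ISO_q(3,1)$.

## 4. Differential calculus on $IGL_{q,r}(N)$

Capital indices now run over $0,1,\dots,N$. Let $r^2\neq1$, $q_{AA}=r$ and $q_{AB}q_{BA}=r^2$. The nonzero entries of $R$ are
$$R^{AA}{}_{AA}=r,\qquad R^{AB}{}_{AB}=r/q_{AB}\ \ (A\ne B),\qquad R^{AB}{}_{BA}=\lambda\ \ (A>B).$$
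We use the following standard facts [6, 11, 12]. The matrix $\hat R$ satisfies the braid relation and $\hat R^2=1+\lambda\hat R$, and $R^{-1}$ is obtained by inverting all the parameters. The Hopf algebra $GL_{q,r}(N+1)$ is the $RTT$ algebra with $\det T$ inverted, and $L^\pm$, defined as in Section 1, are representations of it.

The group $\mathcal A=IGL_{q,r}(N)$ is its quotient by the Hopf ideal generated by the $T^0{}_a$. The dilatation is $u=T^0{}_0$. The functionals are given by (1.3), with no limit.

**Theorem 4.1** [1, Section 3.5], [10] *The $\chi^A{}_b$ are the tangent vectors of a bicovariant calculus of dimension $N^2+N$ on $IGL_{q,r}(N)$.*

*Proof.* Let $\mathfrak m=\mathrm{Hom}(\mathbb C^{N+1},\mathbb C^N)$ be the space of matrices whose row $0$ vanishes. We replace $v$ by $u$ and use the matrix forms of (2.1) and (2.2). Three points change.

i) *Lemma 2.1.* The matrix $Z+\hat RZ\hat R$ still commutes with $\hat R$, since both products equal $\hat RZ+Z\hat R+\lambda\hat RZ\hat R$. The element $\det(T+W)\in\det T+M$ is automatically invertible. Since $W^0{}_B=u\,\theta^0{}_B$, the remaining conditions say that row $0$ of $\theta$ vanishes.

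ii) *The bimodule.* We have $L^+(T^0{}_a)=0$. The representation $L^-$ preserves $\mathbb C^N$, and $L^-(T^0{}_a)=-\lambda e_{a0}$ vanishes there. Hence
$$h\triangleright X=L^-(h_{(1)})\,X\,L^+(\kappa h_{(2)})$$
is an action of $\mathcal A$ on $\mathfrak m$. Let $\triangleleft$ be the transposed action on $\mathfrak m^*$, and replace (2.3) by $\omega h=h_{(1)}(\omega\triangleleft h_{(2)})$. Then (2.2) holds, because
$$\theta_1\triangleleft T_2=R_{12}^{-1}\theta_1R_{21}^{-1}=\hat R^{-1}\theta_2\hat R^{-1}.$$
The construction of $d$ and the proof of Proposition 2.2 now apply unchanged. As before, the $\chi_X$ are the tangent vectors.

iii) *The tangent vectors.* In (3.4) we now have $Y=-\hat R^{-1}$. The matrices
$$X^{(Ab)}:=\chi^A{}_b(T)=-(R^{bA}{}_{bA})^{-1}e_{bA}+\lambda\,\delta^A_b\sum_{c>b}e_{cc}$$
form a basis of $\mathfrak m$. We claim that
$$h\triangleright X^{(Ab)}=\sum_{G,c}X^{(Gc)}\,f^{Ac}_{Gb}(h).\tag{4.1}$$
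Since $f^{A0}_{Gb}=0$, both sides define representations of $GL_{q,r}(N+1)$, so it suffices to take $h=T$. Then (4.1) consists of components of the identity
$$\hat R_{12}^{-1}Y_{23}\hat R_{12}^{-1}=\hat R_{23}^{-1}Y_{12}\hat R_{23}^{-1},$$
which is the braid relation.

The Leibniz rule gives $\chi_X(hk)=\chi_{k\triangleright X}(h)+\varepsilon(h)\chi_X(k)$. By (4.1), the $\chi_{X^{(Ab)}}$ therefore obey (3.3). They agree with the $\chi^A{}_b$ on $1$ and on $T$, hence on $\det T$ and on its inverse, hence everywhere. $\square$

**Note 4.1** In [1] the normalization of $L^\pm$ is left free. This multiplies $f(h)$ by $s^{\deg h}$, where $s\neq0$ and $\deg T=1$. The whole family follows from the case $s=1$ just treated.

Define $\tau\in\mathfrak m^*$ by $\tau(X^{(Ab)})=\delta^A_b$. By (4.1) and (1.3), $\tau h-h\tau=\lambda\,dh$. The $RTT$ relation gives $T_1^{-1}YT_1=T_2YT_2^{-1}$, that is
$$\kappa(T)\,X^{(Ab)}\,T=\sum_{C,d}X^{(Cd)}\,T^A{}_C\,\kappa(T^d{}_b).$$
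Applying $\tau$ gives $\delta^A_b$, so $\tau$ is bi-invariant by (3.2).

Give $\Gamma$ the new right product $\rho\cdot h=s^{\deg h}\rho h$. Both legs of $\Delta h$ have degree $\deg h$, so $\Delta_L$ and $\Delta_R$ remain bimodule maps. Hence $d_sh=\lambda^{-1}(\tau\cdot h-h\tau)$ satisfies (1.2), and by (4.1) its tangent vectors are the rescaled functionals (1.3). Finally,
$$T^{-1}d_sT=s\,\theta+\lambda^{-1}(s-1)\,\tau\,1.$$
For $s\ne1$ the $(0,0)$ entry is a nonzero multiple of $\tau$. The entries therefore span $\mathfrak m^*$, and $\Gamma=\mathcal A\,d_s\mathcal A$ for every $s\neq0$.
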